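# A Descartes rule for bell-shaped densities and stable semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a real linear combination of $n$ translates of a bell-shaped density has at most $2n-1$ local extrema and at most $2n-2$ sign changes. Among heavy-tailed densities, this property characterises the bell shape. We also compute the order of total positivity of every bell-shaped density. For the $\alpha$-stable subordinator with $1/\alpha\notin\mathbb N$, the largest number of zeros of a combination of $n$ transition densities is exactly $\max(n-1,\,2n-1-\lfloor1/\alpha\rfloor)$. As consequences, we prove two conjectures of T. Simon and find the number of modes of every power of a strictly stable variable conditioned to be positive.

## 1. Introduction

Let $S(h)$ be the number of sign changes of a function $h$, and put
$$N_f(n)=\sup S\Big(\sum_{j=1}^n c_j f(\cdot-x_j)\Big),$$
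the supremum being over all real $c_j,x_j$. If $f$ is a smooth density vanishing at infinity, widely spaced translates show that $N_f(n)\ge n-1$ and $N_{f'}(n)\ge 2n-1$.

A density is $PF_n$ if all minors $\det[f(z_i-x_j)]$ of size at most $n$, with increasing $z_i$ and $x_j$, are nonnegative. In that case $N_f(n)=n-1$. When total positivity fails, the classical theory [Ka] gives no upper bound. This paper supplies one for *bell-shaped* densities. These are the smooth densities, vanishing at $\pm\infty$, with $S(f^{(k)})=k$ for all $k$. They include the stable, Student and lognormal densities.

### Previous results

- Stable densities are unimodal (Yamazato [Y]) and bell-shaped (Simon [S2] in the one-sided case, Kwaśnicki [Kw] in general). Kwaśnicki and Simon [KS] described all bell-shaped functions; see Theorem A below.
- Let $Z_\alpha$ be positive $\alpha$-stable, with density $f_\alpha$. Simon [S1] determined when $Z_\alpha^p$ is unimodal. He conjectured that it is bimodal otherwise, and asked about general stable variables conditioned to be positive.
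- Solving a problem of Karlin, Simon [S3] showed that the positive stable semigroup is totally positive of order $n$ exactly when $1/\alpha\in\mathbb N$ or $\alpha<1/n$. He also treated the other strictly stable and the isotropic semigroups. He conjectured there that for $\alpha>1/2$ the function $xf_\alpha'(x)/f_\alpha(x)$ decreases and then increases.
- Duan [D] and Oliveira [O] recently proved a conjecture of Gabrielov, Novikov and Shapiro: a nonconstant sum $\sum_{j\le n}c_j((x-x_j)^2+y_j^2)^{-p}$ has at most $2n-1$ critical points. This gives $N_{f'}(n)=2n-1$ for Student densities. Their result also allows unequal widths, which we do not consider.

Both of Simon's conjectures concern $N_f(2)$, where $f$ is the density of $\log Z_\alpha$. We determine $N_f(n)$ for this density for every $n$.

### New results

**Theorem 1.** *If $f$ is a bell-shaped density, then for all $n\ge1$*
$$N_{f'}(n)=2n-1,\qquad N_f(n)\le 2n-2 .$$
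*Conversely, let $f$ be a smooth density with $\int e^{\varepsilon|x|}f(x)\,dx=\infty$ for all $\varepsilon>0$. If $N_f(n)\le2n-2$ for all $n$, then $f$ is bell-shaped.*

In particular, a mixture of $n$ translates has at most $n$ modes. That special case also follows easily from the factorisation in [KS]. The difficulty lies in coefficients of both signs.

To state the exact count, write $\hat f(z)=\int e^{-zx}f(x)\,dx$ and
$$I_\varphi(z)=\int_0^\infty\Big(\frac1{s+z}-\frac1s+\frac z{s^2}\mathbf 1_{s\ge1}\Big)\varphi(s)\,ds .$$
Call $\varphi\ge0$ *admissible* if $\int_0^\infty\min(s^{-1},s^{-3})\varphi(s)\,ds<\infty$ and, for some $0<s_1\le s_2\le\dots\le\infty$,
$$0\le \varphi-\sum_{k\ge1}\mathbf 1_{(s_k,\infty)}\le1\quad\text{a.e.}\tag{1}$$

**Theorem A** ([Kw], [KS]). *A smooth density $f$ is bell-shaped if and only if*
$$\hat f(z)=\exp\big(\sigma z^2-\gamma z+I_{\varphi_+}(z)+I_{\varphi_-}(-z)\big),\qquad z\in i\mathbb R,\tag{2}$$
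*with $\sigma\ge0$, $\gamma\in\mathbb R$ and $\varphi_\pm$ admissible.*

Such an $f$ is infinitely divisible, with Lévy density $\int_0^\infty e^{-s|x|}\varphi_\pm(s)\,ds$ for $\pm x>0$.

The $k$-th *layer* of $\varphi$ is $\min(1,(\varphi-k+1)_+)$. Let $r(\varphi)$ be the least $k\ge1$ for which this layer is not a.e. of the form $\mathbf 1_{(a,\infty)}$ with $0<a\le\infty$. If there is no such $k$, put $r(\varphi)=\infty$. Set
$$r_\pm=r(\varphi_\pm),\qquad r=\min(r_+,r_-).$$

**Theorem 2.** *Let $f$ be a bell-shaped density.*

*(a) $f$ is $PF_n$ if and only if $n\le r$. For these $n$, $N_f(n)=n-1$.*

*(b) For $n>r$, we have $2n-1-r\le N_f(n)\le 2n-2$.*

*(c) If $r_+$ or $r_-$ is infinite, or if $r=1$, then $N_f(n)=2n-1-r$ for all $n>r$.*

Thus $N_f(n)/n$ tends to $1$ for Pólya frequency densities and to $2$ for all other bell-shaped densities. A non-Gaussian stable density has $\varphi_\pm(s)=c_\pm s^\alpha$, so $r=1$ and $N_f(n)=2n-2$.

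For $0<\beta\le1$, put $\tau(\beta)=\infty$ if $1/\beta\in\mathbb N$, and $\tau(\beta)=\lfloor1/\beta\rfloor$ otherwise. For a family of kernels $p_t$, let $Z(n)$ be the largest number of distinct zeros in $x>0$ of a nonzero function $\sum_{j\le n}c_jp_{t_j}(x)$.

**Theorem 3.** *(a) For the $\alpha$-stable subordinator,*
$$Z(n)=\max\big(n-1,\ 2n-1-\tau(\alpha)\big).$$

*(b) For the radial profile of the kernel of $\exp(-t(-\Delta)^{\alpha/2})$ in any dimension, the same formula holds with $\tau(\alpha/2)$.*

*(c) For a nondegenerate strictly $\alpha$-stable process with $\rho=\mathbb P(X_1>0)>0$, put $r=\min(\tau(\rho),\tau(\alpha\rho))$. Then*
$$\max(n-1,\,2n-1-r)\le Z(n)\le2n-2 .$$
*The left inequality is an equality if $n\le r$, if $r=1$, or if $1/\rho$ or $1/(\alpha\rho)$ is an integer.*

In the setting of (c), let $X^+$ be $X_1$ conditioned to be positive, and put $\chi(u)=1+e^up_1'(e^u)/p_1(e^u)$.

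**Theorem 4.** *The function $\chi$ increases, then decreases, then increases. The first phase is present if and only if $\frac12<\rho<1$. The last is present if and only if $\frac12<\alpha\rho<1$. For $p\ne0$, the variable $(X^+)^p$ has exactly two modes, one of them at $0$, if*
$$\tfrac12<\rho<1\ \text{ and }\ 1<p<\max\chi,\qquad\text{or}\qquad \tfrac12<\alpha\rho<1\ \text{ and }\ \min\chi<p<-\alpha .$$
*In all other cases it is unimodal.*

The case $\rho=1$ proves both conjectures of Simon. The general case answers his question for all strictly stable laws.

Two points remain open. When $r_+$ and $r_-$ are both finite and at least $2$, we determine $N_f(n)$ for $n>r$ only within the additive constant $r-1$. We also do not know whether the converse in Theorem 1 holds without the tail assumption.

## 2. Preliminaries

Write $D=d/dx$ and $\check g(x)=g(-x)$. Sign changes of piecewise continuous functions are counted at points of continuity. A *Pólya frequency (PF) law* is a law with transform $e^{\sigma z^2-\gamma z}\prod_k e^{z/t_k}(1+z/t_k)^{-1}$, where $\sigma\ge0$, the $t_k$ are real and $\sum t_k^{-2}<\infty$. Point masses are included. We use two standard facts.

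- **(S1)** If $h_k\to h$ as distributions, then $S(h)\le\liminf S(h_k)$. To see this, test against bumps near points where $h$ alternates.
- **(S2)** Convolution with a PF law does not increase the number of sign changes of a bounded function (Schoenberg; see [Ka]).

If $f$ is smooth and $\deg P\le d$, then $P(D)f$ is a limit of combinations of $d+1$ translates of $f$. Hence
$$S(P(D)f)\le N_f(d+1).\tag{3}$$

### A Sturm lemma with impulses

For $y\in\mathbb R^M\setminus\{0\}$, let $s^-(y)$ be the number of sign changes after deleting zero entries. Let $s^+(y)$ be the largest number obtainable by assigning signs to the zero entries. Nonnegative bidiagonal matrices do not increase $s^-$.

Let $A(x)$ be a continuous tridiagonal matrix with strictly positive sub- and superdiagonal. By a theorem of Schwarz [Sc] (see also Smillie [Sm]), every nonzero solution of $y'=Ay$ satisfies
$$s^+(y(x'))\le s^-(y(x))\qquad\text{for }x<x'.\tag{4}$$

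**Lemma 5.** *Suppose $y(\xi)\neq0$, and $y'=Ay$ on $[\xi,\xi']$ except at $k$ interior points. At each of these points only $y_1$ jumps, and both of its one-sided values are nonzero. Then, on $(\xi,\xi')$,*
$$S(y_1)\le 2k+s^-(y(\xi))-s^-(y(\xi')).$$

*Proof.* At a zero of $y_1$ we have $s^+(y)\ge s^-(y)+1$. So by (4), the number of zeros of $y_1$ inside a jump-free interval is at most the decrease of $s^-(y)$ across that interval. Each jump raises $s^-(y)$ by at most one, and adds at most one sign change to $y_1$. Summing gives the claim. ∎

### Reduction to rational transforms

A *model kernel of order $q\ge0$* is a probability density $g$ on $(0,\infty)$ such that, for some $m\ge1$ and $c>0$,
$$\hat g(z)=c\,\frac{\prod_{j=1}^{m-1}(z+b_j)}{\prod_{i=1}^{q+m}(z+a_i)},\qquad 0<a_1<\dots<a_{q+m},\quad a_{q+j}<b_j<a_{q+j+1}.\tag{5}$$
It is the convolution of $q$ exponential densities with a mixture of $m$ exponential densities of larger rates.

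**Lemma 6.** *A bell-shaped density factors as $f=\pi*f_+*\check f_-$, where $\pi$ is a PF law. Here $f_\pm=\delta_0$ if $r_\pm=\infty$. Otherwise $f_\pm$ is a weak limit of model kernels of order $r_\pm-1$.*

*Proof.* Up to a drift, a term $\mathbf 1_{(a,\infty)}$ of $\varphi_+$ contributes the factor $a/(z+a)$ to (2). So if $r_+=\infty$, all of $\varphi_+$ can be put into $\pi$.

Otherwise let $q=r_+-1$. The first $q$ layers are $\mathbf 1_{(a_k,\infty)}$ with $a_1\le\dots\le a_q<\infty$. We may take $s_k=a_k$ in (1) for $k\le q$. Then $\theta=\varphi_+-\sum_k\mathbf 1_{(s_k,\infty)}$ takes values in $[0,1]$ and vanishes on $(0,a_q)$, where $a_0=0$. Put the terms with $k>q$, the Gaussian part and all drifts into $\pi$. What remains of $\varphi_+$ contributes
$$\hat f_+(z)=\prod_{k\le q}\frac{a_k}{z+a_k}\cdot\exp\int_0^\infty\Big(\frac1{s+z}-\frac1s\Big)\theta(s)\,ds .$$

Replace $\theta$ by $0$ on $(0,a_q+\varepsilon)$ and by $1$ on $(1/\varepsilon,\infty)$. Cut the rest into short intervals. On each, replace $\theta$ by the indicator of a subinterval with the same integral. The resulting transforms converge pointwise as the mesh, and then $\varepsilon$, tend to zero. After a small perturbation making $a_1,\dots,a_q$ distinct, they have the form (5). The same argument applies to $\varphi_-$. ∎

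## 3. Proof of Theorem 1

**The upper bounds.** Exponential factors can be moved into $\pi$, and $\delta_0$ is a limit of exponential densities. By Lemma 6, (S1) and (S2), it therefore suffices to prove $N_{g'}(n)\le2n-1$ for $g=g_+*\check g_-$, where $g_\pm$ are model kernels of order $0$ with $m_\pm$ poles.

The transform of $g'$ is $z\hat g(z)$. It has $m_+$ negative poles and $m_-$ positive poles. Its $m_++m_--1$ zeros interlace them, because the zero at $z=0$ fills the only empty gap. So all its residues have the same sign. By the Jacobi matrix representation of a finitely supported positive measure,
$$z\hat g(z)=C\,\langle e_1,(z-J)^{-1}e_1\rangle,\qquad C\ne0 .$$
Here $J$ is symmetric and tridiagonal with positive off-diagonal entries, and its eigenvalues are the poles.

Let $\Pi_>$ and $\Pi_<$ be the projections on the positive and negative spectral subspaces of $J$. Define
$$G(x)=e^{xJ}\Pi_<e_1\quad(x>0),\qquad G(x)=-e^{xJ}\Pi_>e_1\quad(x<0).$$
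Then $\hat G(z)=(z-J)^{-1}e_1$ on $i\mathbb R$, so $g'=CG_1$. Also $G$ jumps by $e_1$ at $0$.

For $x_1<\dots<x_n$, let $y=\sum c_jG(\cdot-x_j)$. Since $G_1(0\pm)\ne0$, all the values $y_1(x_j\pm)$ are nonzero for generic $(c_j)$. By (S1) we may assume this.

For $\xi<x_1$, the vector $y(\xi)$ is a nonzero combination of the eigenvectors of the $m_-$ largest eigenvalues. For $\xi'>x_n$, the vector $y(\xi')$ is a nonzero combination of the other eigenvectors. Order the eigenvalues decreasingly. The oscillation theorem [GK] says that a nonzero combination of the $k$-th to $l$-th eigenvectors satisfies $k-1\le s^-\le s^+\le l-1$. Hence
$$s^-(y(\xi))\le m_--1,\qquad s^-(y(\xi'))\ge m_- .$$
Lemma 5 gives $S(y_1)\le2n-1$. This proves $N_{f'}(n)=2n-1$.

A nonzero combination $h$ of translates of $f$ vanishes at $\pm\infty$. Rolle's theorem gives $S(h)\le S(h')-1\le2n-2$.

**The converse.** By reflection, assume that $\int e^{\varepsilon x}f=\infty$ for all $\varepsilon>0$. By (3), $S(P(D)f)\le2\deg P$ for every nonzero polynomial $P$.

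In particular, each $f^{(j)}$ is monotone near $\pm\infty$. By induction on $j$, it tends to $0$ there. It is nonzero near $+\infty$, since otherwise $f$ would vanish there.

The ratio $f^{(j+1)}/f^{(j)}$ crosses each level finitely often, so it has a limit in $[-\infty,0]$ at $+\infty$. A negative limit would make $f^{(j)}$ decay exponentially, and hence $f$ too. Therefore $f^{(j+1)}=o(f^{(j)})$ at $+\infty$.

Start from $f^{(d)}$ and add successively small multiples of $f^{(d-1)},\dots,f$. Each new term dominates the preceding sum at $+\infty$. With the right sign and a small enough coefficient, it preserves the existing sign changes and creates another. Thus $S(f^{(d)})+d\le2d$. Rolle's theorem gives $S(f^{(d)})\ge d$, so $f$ is bell-shaped. ∎

## 4. The sharp one-sided bound

Fix a model kernel $g$ of order $q\ge1$, and put $M=q+m$. Then $g=F\mathbf 1_{(0,\infty)}$, where $F(x)=\sum_{i\le M}\lambda_ie^{-a_ix}$. From (5),
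$$\operatorname{sgn}\lambda_i=(-1)^{\min(i-1,q)},\qquad F(0)=\dots=F^{(q-1)}(0)=0<F^{(q)}(0).\tag{6}$$

**Lemma 7.** *Let $1\le k\le M$, let $P\ne0$ be a real polynomial of degree less than $k$, and let $w=P(D)F$. Then $w$ has at most $k-1$ distinct positive zeros. If $k>q$ and $w$ vanishes to order $l$ at $0$, it has at most $k-1-l$ distinct positive zeros.*

*Proof.* Note that $w\not\equiv0$, because all $\lambda_i\ne0$ and $\deg P<M$. Let $H_k(x)=[F^{(i+j)}(x)]_{0\le i,j<k}$.

*Step 1: $H_k(x)$ is invertible for $k\le q+1$ and $x>0$.* It suffices to show that if $d=\deg P\le q$, then $w$ has no positive zero of order greater than $d$.

The Laplace transform of $w$ on $(0,\infty)$ is the proper fraction $P\hat g$. We expand its numerator in the Newton basis $\omega_l=\prod_{i\le l}(z+a_i)$. The $d+1$ coefficients of $P$ have at most $d$ sign changes. Multiply $P$ by $z+b_1,z+b_2,\dots$ in this order, using
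$$(z+b_j)\,\omega_l=\omega_{l+1}+(b_j-a_{l+1})\,\omega_l .$$
At the $j$-th multiplication only indices with $l+1\le d+j\le q+j$ occur, and for these $b_j>a_{l+1}$. So each multiplication acts on the coefficients by a nonnegative bidiagonal matrix. Hence
$$P(z)\hat g(z)=\sum_{l=0}^{M-1}\frac{\gamma_l}{\prod_{i>l}(z+a_i)},\qquad s^-(\gamma_0,\dots,\gamma_{M-1})\le d .$$

Set $w_0=w$ and $w_{l+1}=(D+a_{M-l})w_l$. Then $w_l(0)=\gamma_{M-1-l}$ and $w_M=0$. The vector $(w_0,\dots,w_{M-1})$ solves a constant bidiagonal system with positive superdiagonal. Its flow is a limit of products of nonnegative bidiagonal matrices. So this vector has $s^-\le d$ for all $x>0$.

If $w$ has a zero of exact order $l$, then $l\le M-1$, and $w_0,\dots,w_l$ alternate in sign just to its left. Thus $l\le d$ at every positive zero.

*Step 2: $H_k(x)$ is invertible for $q+1\le k\le M$ and $x\ge0$.* On polynomials of degree less than $M$, consider the quadratic form
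$$B_x(Q)=(-1)^q\sum_i\lambda_ie^{-a_ix}Q(-a_i)^2 .$$
Its restriction to degrees less than $k$ has matrix $(-1)^qH_k(x)$. By (6), $B_x$ is nondegenerate and has exactly $\lfloor(q+1)/2\rfloor$ negative squares.

Also by (6), $H_{q+1}(0)$ is anti-triangular with positive antidiagonal. So $(-1)^qH_{q+1}(0)$ is invertible and has $\lfloor(q+1)/2\rfloor$ negative eigenvalues. By Step 1 and continuity, the same holds for all $x\ge0$.

The polynomials of degree at most $q$ therefore form a nondegenerate subspace whose orthogonal complement is positive definite. Every subspace containing them is nondegenerate, which proves the claim.

*Step 3: counting zeros.* The Wronskians $W(F,\dots,F^{(k-1)})=\det H_k$ do not vanish on $(0,\infty)$ for any $k\le M$. The first assertion is then Pólya's criterion for a Chebyshev system; see [Ka].

Let $k>q$, and suppose $w$ has exact order $l\ge1$ at $0$ and $\nu$ distinct positive zeros. Since $H_k(0)$ is invertible, $l\le k-1$, and the span of $F,\dots,F^{(k-1)}$ contains a function $v$ of exact order $l-1$ at $0$.

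For small $\varepsilon$, the two functions $w\pm\varepsilon v$ have at least $2\nu+1$ positive zeros in total. Indeed, let $t$ be a positive zero of $w$. If $w$ changes sign at $t$, or if $v(t)=0$, both functions have a zero near $t$. Otherwise one of them has two. In addition, one of them has a positive zero near $0$.

So one of the two has at least $\nu+1$ positive zeros, and it has exact order $l-1$ at $0$. After $l$ such steps, the first assertion gives $\nu+l\le k-1$. ∎

**Proposition 8.** $N_g(n)\le\max(n-1,\,2n-2-q)$.

*Proof.* Let $h=\sum c_jg(\cdot-x_j)$ with $x_1<\dots<x_n$, and put $\phi_j=F(\cdot-x_j)$. We remove the first $q$ translates by Rolle's theorem, at the cost of one sign change each. We then apply Lemma 5 to what remains.

*Step 1: elimination.* For $k\le \min(n,q+1)$, the Wronskian $W(\phi_1,\dots,\phi_k)$ does not vanish at any $x>x_k$. Indeed, a relation between its rows would give a function $P(D)F$, with $\deg P<k$, vanishing at the $k$ points $x-x_j$. This contradicts Lemma 7.

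For $k\le\min(n,q)$, let $L_k$ be the monic differential operator of order $k$ on $(x_k,\infty)$ that annihilates $\phi_1,\dots,\phi_k$. Put $h_k=L_kh$ and $h_0=h$. By (6), $h_k$ is continuous and piecewise $C^1$ for $k<q$.

The function $h_k$ vanishes to the left of $x_{k+1}$. For $k<q$ we have, on $(x_{k+1},\infty)$,
$$h_{k+1}=v\,(h_k/v)',\qquad\text{where }v=L_k\phi_{k+1}\text{ has no zeros}.$$
Hence $S(h_k)\le1+S(h_{k+1})$.

If $n\le q+1$, then $h_{n-1}=c_nL_{n-1}\phi_n$ on $(x_n,\infty)$ has no sign change, and so $S(h)\le n-1$. Now let $n>q+1$ and $L=L_q$. It remains to prove
$$S(Lh)\le2(n-q-1).\tag{7}$$

*Step 2: positive determinants.* Let $\mathcal W$ be the image under $L$ of the span of the $e^{-a_it}$. It has dimension $m$. For $x>x_q$ define
$$\zeta_l(t;x)=L_t\big[F^{(l-1)}(t-x)\big]\in\mathcal W,\qquad \Delta_k(x)=W(\zeta_1,\dots,\zeta_k)\big|_{t=x},\qquad\Delta_0=1 .$$
We claim that $\Delta_k(x)>0$ for $k\le m$.

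Up to the nonzero factor $W(\phi_1,\dots,\phi_q)(x)$, the number $\Delta_k(x)$ is the Wronskian at $t=x$ of
$$\phi_1,\dots,\phi_q,\ F(\cdot-x),\dots,F^{(k-1)}(\cdot-x).$$
If it vanished, some $P(D)F$ with $\deg P<q+k$ would have $q$ positive zeros and a zero of order at least $k$ at $0$. Lemma 7 excludes this.

To find the sign, let $x\to\infty$. The matrix $[\lambda_ie^{a_ix_j}]_{i,j\le q}$ is invertible. So $\ker L$ has a basis whose $i$-th element is $e^{-a_it}$ plus a combination of the $e^{-a_lt}$ with $l>q$. Consequently the coefficients of $L$ converge, with all derivatives, to those of $L_\infty=\prod_{i\le q}(D+a_i)$. By (6), $L_\infty F=\sum_{i>q}\mu_ie^{-a_it}$ with all $\mu_i>0$. Therefore
$$\Delta_k(x)\longrightarrow\det\Big[\sum_{i>q}\mu_i(-a_i)^{j+l}\Big]_{0\le j,l<k}>0 ,$$
and the claim follows by continuity.

*Step 3: a tridiagonal system.* We use a time-dependent version of the Lanczos construction. Let $\psi_k(\cdot\,;x)$ be the unique element of $\operatorname{span}(\zeta_1,\dots,\zeta_k)$ with
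$$\psi_k(t;x)=\frac{(t-x)^{k-1}}{(k-1)!}+O\big((t-x)^k\big).$$
The functions $\psi_1,\dots,\psi_m$ form a basis of $\mathcal W$. By Cramer's rule, the coefficient of $\zeta_k$ in $\psi_k$ is $\Delta_{k-1}/\Delta_k$.

Since $\partial_x\zeta_l=-\zeta_{l+1}$, the function $\partial_x\psi_k$ lies in $\operatorname{span}(\psi_1,\dots,\psi_{k+1})$, where $\psi_0=\psi_{m+1}=0$. Comparing Taylor expansions at $t=x$, and the coefficients of $\zeta_{k+1}$, gives
$$\partial_x\psi_k=-\psi_{k-1}-d_k\psi_k-\beta_k\psi_{k+1},\qquad \beta_k=\frac{\Delta_{k-1}\Delta_{k+1}}{\Delta_k^2}>0\quad(k<m),$$
with continuous functions $d_k$.

Define $y(x)\in\mathbb R^m$ by
$$\sum_{j:\,x_j\le x}c_jL\phi_j=\sum_k y_k(x)\,\psi_k(\cdot\,;x).$$
Evaluating at $t=x$ gives $y_1=Lh$. Between consecutive $x_j$ the left side does not depend on $x$, so
$$y_k'=\beta_{k-1}y_{k-1}+d_ky_k+y_{k+1},\qquad y_0=y_{m+1}=0 .$$
At $x=x_j$ the left side gains $c_j\zeta_1$, which is a multiple of $\psi_1$. So only $y_1$ jumps.

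The function $L\phi_{q+1}$ has no zero on $(x_{q+1},\infty)$. After a small change of $c_{q+1}$, we may therefore assume that $c_{q+1}\ne0$ and that $y_1(x_j\pm)\ne0$ for $j>q+1$. Then $y(x_{q+1})$ is a nonzero multiple of $e_1$. Lemma 5, started at $\xi=x_{q+1}$, gives (7). ∎

**The upper bounds in Theorem 2.** Those in (b), and in (c) for $r=1$, are Theorem 1. The rest of the upper bound in (c) follows from Proposition 8, Lemma 6, (S1) and (S2).

For (a) we use the following criterion of Jones and Karlovitz [JK]. Let $u_1,\dots,u_n$ be continuous and linearly independent. Then all their combinations have at most $n-1$ sign changes if and only if $\det[u_j(z_i)]$ does not take both signs on $z_1<\dots<z_n$.

Apply this to $n\le q+1$ translates of a model kernel of order $q\ge1$. At $z_i=x_i+\varepsilon$ the matrix is triangular with positive diagonal. So by Proposition 8 the kernel is $PF_{q+1}$. For $q=0$ this is trivial.

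The class $PF_n$ is closed under reflection, convolution and pointwise limits [Ka]. Use Lemma 6, convolving with a Gaussian to make the convergence pointwise, and then let its variance tend to $0$. This shows that $f$ is $PF_n$ for $n\le r$. By the criterion, $PF_n$ implies $N_f(n)=n-1$.

The lower bound proved next gives $N_f(r+1)\ge r+1$. So $f$ is not $PF_{r+1}$, which will complete the proof of Theorem 2.

## 5. The lower bound

By reflection, assume $r=r_+<\infty$. Convolving $f$ with a Gaussian leaves $\varphi_\pm$ unchanged and does not increase $N_f$. So assume $\sigma>0$.

For $k<r$, let $\mathbf 1_{(a_k,\infty)}$ be the $k$-th layer of $\varphi_+$. Let $a=a_r\ge0$ be the left end of the essential support of the $r$-th layer. Then $a_1\le\dots\le a_r$. For $0\le k<r$ put
$$f_k=\prod_{i\le k}(1+D/a_i)\,f .$$
By Theorem A, $f_k$ is a bell-shaped density, with $\varphi_+$ replaced by $(\varphi_+-k)_+$. Because $\sigma>0$, it is positive and real-analytic.

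An infinitely divisible law has the same exponential moments as the tail of its Lévy measure [Sa, Theorem 25.17]. So $\int_0^\infty e^{sx}f_k$ is finite for $s<a_{k+1}$ and infinite for $s>a_{k+1}$. By (3) and Theorem 1, $f_k'/f_k$ crosses each level at most twice, and hence has a limit at $+\infty$. Therefore
$$f_k'(x)/f_k(x)\to-a_{k+1}\qquad(x\to+\infty).\tag{8}$$

Put $g=f_{r-1}$ and $\kappa=(e^{ax}g)'$.

**Lemma 9.** *Near $+\infty$, $\kappa$ is negative and $|\kappa|$ is decreasing.*

*Proof.* We first show that $\kappa$ takes a negative value. Suppose that $\kappa\ge0$. Then $a>0$, and $g_1=g+g'/a$ is a probability density. Its transform is given by (2), with $\varphi_+$ replaced by $(\varphi_+-r)\mathbf 1_{(a,\infty)}$ and a different drift.

The function $\eta=(r-\varphi_+)_+\mathbf 1_{(a,\infty)}$ takes values in $[0,1]$. By the definition of $r$, it is not a.e. zero. Let $c\ge a$ be the left end of its essential support. By (1), there is a finite $b>c$ with $\varphi_+\le r$ on $(0,b)$.

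Hence $\Lambda(s)=\int e^{sx}g_1(x)\,dx$ continues analytically from $0<s<a$ as $B(s)R(s)$, where $B$ is holomorphic on $0<\operatorname{Re}s<b$ and positive on $(0,b)$, and
$$R(s)=\exp\Big(-\int_c^b\frac{\eta(u)\,du}{u-s}\Big)=1-\int_{[c,b]}\frac{\nu(du)}{u-s}$$
for some measure $\nu\ge0$. The last formula is the Nevanlinna representation of $1-R$, which applies because $0\le\eta\le1$.

By Landau's theorem, the Laplace integral of a nonnegative function converges up to its first real singularity. So all even derivatives of $\Lambda$ are positive on $(0,c)$. There are two cases.

- *Suppose $c\in\operatorname{supp}\nu$.* Choose $b'\in(c,b)$. The function $\Lambda(s)+\int_{[c,b']}\frac{B(u)\,\nu(du)}{u-s}$ is holomorphic on $0<\operatorname{Re}s<b'$. At a point $s_0$ slightly below $c$, its Taylor coefficients are exponentially smaller than those of the integral, which are positive. So $\Lambda^{(j)}(s_0)<0$ for all large $j$, a contradiction.
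- *Suppose $c\notin\operatorname{supp}\nu$.* Then $R$ is holomorphic near $c$. We have $R(c)=0$, since otherwise the boundary argument $-\pi\eta$ of $R$ would vanish a.e. near $c$. By Landau's theorem, $\int e^{cx}g_1=\Lambda(c)=0$, again a contradiction.

So $\kappa$ is negative somewhere. It is positive at some earlier point, since $e^{ax}g$ is positive and tends to $0$ at $-\infty$.

By (3) and analyticity, $\kappa$ is monotone and of one strict sign near $+\infty$. Suppose this sign were positive. Then, for small $\varepsilon>0$, the function $g'+(a-\varepsilon)g$ would take the signs $+,-,+$, and then $-$ by (8). This contradicts $N_g(2)\le2$.

Thus $\kappa$ is eventually negative. It is integrable at $+\infty$ because $e^{ax}g>0$, so $|\kappa|$ eventually decreases. ∎

Let $\mathcal E_k=\ker\prod_{i\le k}(D+a_i)$ for $0\le k\le r$. Let $T(m,k)$ be the supremum of $S(h)$ over all sums $h$ of an element of $\mathcal E_k$ and a combination of $m$ translates of $f$. Then $T(n,0)=N_f(n)$, and interpolation in $\mathcal E_r$ gives $T(0,r)\ge r-1$. We prove
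$$T(m+1,k-1)\ge T(m,k),\qquad T(m+1,r)\ge T(m,r)+2.\tag{9}$$
Together these give $N_f(n)\ge T(n-r,r)\ge2n-1-r$, as required.

**The first inequality.** Let $E\in\mathcal E_k$, so that $\prod_{i<k}(D+a_i)E=Ce^{-a_kx}$. By (8), the right side is the locally uniform limit of $Cf_{k-1}(x+y)/f_{k-1}(y)$ as $y\to\infty$.

Solve the differential equation with this approximating right side and with the initial data of $E$ at $0$. The solution is a multiple of $f(\cdot+y)$ plus an element of $\mathcal E_{k-1}$, and it converges locally uniformly to $E$. Now apply (S1).

**The second inequality.** Multiply all functions by $e^{ax}$. Then $\mathcal E_r$ becomes the kernel of $\tilde L=\prod_{i\le r}(D-a+a_i)$, and $\tilde L(e^{ax}f)$ is a positive multiple of $\kappa$.

Let $K$ solve $\tilde LK=0$ with $K^{(i)}(0)=0$ for $i<r-1$ and $K^{(r-1)}(0)=1$. The function $K_*(t)=(-1)^{r-1}K(-t)$, $t>0$, has Laplace transform $\prod_{i\le r}(z+a-a_i)^{-1}$. So it is positive and nondecreasing, and $K_*(t)\sim Ct^j$ at infinity, where $j+1=\#\{i:a_i=a\}$.

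We may assume $s=T(m,r)<\infty$. Take $h\not\equiv0$ attaining it, with alternation points $z_0<\dots<z_s$. After a translation and a change of sign, $z_0=0$ and $h(0)>0$. Then $h\ge0$ on $(-\infty,0]$, and $h(x)=O(|x|^j)$ as $x\to-\infty$.

For large $y$ define
$$\Omega_y(x)=\frac{(-1)^r}{|\kappa(y)|}\int_0^xK(x-t)\,\kappa(t+y)\,dt .$$
This is a multiple of one translate of $e^{ax}f$ plus an element of $\ker\tilde L$. For $x<0$,
$$\Omega_y(x)=\frac1{|\kappa(y)|}\int_x^0K_*(t-x)\,\kappa(t+y)\,dt .$$

By Lemma 9, $\Omega_y$ is bounded on $[0,z_s]$ uniformly in large $y$. Fix $\varepsilon>0$ so small that $h+\varepsilon\Omega_y$ has the sign of $h$ at every $z_i$.

Next choose $x^*<0$ with $\varepsilon\int_0^{|x^*|}K_*>h(x^*)$. This is possible because the integral grows like $|x^*|^{j+1}$. For large $y$, Lemma 9 gives $\kappa(t+y)\le-|\kappa(y)|$ on $[x^*,0]$. Hence $h+\varepsilon\Omega_y$ is negative at $x^*$.

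Finally fix such a $y$ and let $x\to-\infty$. The function $\kappa$ has constant sign near $-\infty$, so it is integrable there. Dominated convergence gives
$$\frac{|\kappa(y)|\,\Omega_y(x)}{K_*(-x)}\longrightarrow\int_{-\infty}^y\kappa=e^{ay}g(y)>0 .$$
So $h+\varepsilon\Omega_y$ is positive near $-\infty$, and it has at least $s+2$ sign changes. This proves (9) and completes the proof of Theorem 2. ∎

## 6. Stable laws

Let $\ell(u)=e^up_1(e^u)/\rho$ be the density of $\log X^+$. It is positive and analytic. After a rescaling of the process, Zolotarev's moment formula [Z, (2.6.20)] reads
$$\hat\ell(z)=\frac{\Gamma(1+z/\alpha)}{\Gamma(1+\rho z)}\cdot\frac{\Gamma(1-z)}{\Gamma(1-\rho z)} .$$
By the Weierstrass product, $\log\Gamma(1+Az)$ equals $I_\varphi(z)$ with $\varphi(s)=\lfloor As\rfloor$, up to a linear term. So (2) holds with
$$\varphi_+(s)=\lfloor s/\alpha\rfloor-\lfloor\rho s\rfloor,\qquad\varphi_-(s)=\lfloor s\rfloor-\lfloor\rho s\rfloor .$$

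Up to a change of scale, both have the form $\varphi(s)=\lfloor s\rfloor-\lfloor\beta s\rfloor$, with $\beta=\alpha\rho\le1$ and $\beta=\rho$ respectively. Since
$$0\le\varphi(s)-\lfloor(1-\beta)s\rfloor\le1,$$
such a $\varphi$ is admissible. Hence $\ell$ is bell-shaped.

If $1/\beta$ is an integer, then $\varphi$ is nondecreasing and integer-valued, so $r(\varphi)=\infty$. Otherwise put $k=\lfloor1/\beta\rfloor$. Then $\varphi=\lfloor s\rfloor$ on $(0,1/\beta)$, it drops from $k$ to $k-1$ at $1/\beta$, and it stays at least $k-1$ afterwards. So $r(\varphi)=k$. In all cases,
$$r_+=\tau(\alpha\rho),\qquad r_-=\tau(\rho).$$

**Proof of Theorem 3.** By scaling, $xp_t(x)=\rho\,\ell(\log x-\alpha^{-1}\log t)$.

Let $h$ be a nonzero combination of $n$ translates of $\ell$, and let $\ell_1$ be one of these translates. Near each zero of $h$, the two functions $h\pm\varepsilon\ell_1$ have at least two sign changes in total, for small $\varepsilon$. So $h$ has at most $N_\ell(n)$ distinct zeros, and $Z(n)=N_\ell(n)$.

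Theorem 2 now gives (c), and (a) is the case $\rho=1$. (When exactly one of $1/\rho$ and $1/(\alpha\rho)$ is an integer, the order $r$ can exceed the one stated in Theorem 2 of the arXiv version of [S3]. The larger order also follows from Theorem 1 of that paper and Zolotarev's factorisation.)

For (b), let $X$ have the kernel at time $1$ as its density on $\mathbb R^d$. Subordination gives
$$\mathbb E|X|^{-2z}=4^{-z}\,\frac{\Gamma(1+2z/\alpha)}{\Gamma(1+z)}\cdot\frac{\Gamma(d/2-z)}{\Gamma(d/2)} .$$
So $\log|X|^2$ has a bell-shaped density with $r_+=\tau(\alpha/2)$ and $r_-=\infty$. The same argument applies. ∎

**Proof of Theorem 4.** We have $\chi=\ell'/\ell$, which is analytic and nonconstant. By (3) and Theorem 1,
$$S(\chi-c)\le2\qquad\text{for every }c\in\mathbb R.\tag{10}$$
So $\chi$ has limits $\chi_\pm$ at $\pm\infty$, and the range of finite moments of $X^+$ identifies them:

- $\chi_-=1$ if $\rho<1$, and $\chi_-=+\infty$ if $\rho=1$;
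- $\chi_+=-\alpha$ if $\alpha\rho<1$, and $\chi_+=-\infty$ if $\alpha\rho=1$.

Consider a maximal open interval of increase of $\chi$. It cannot cross a level in $(\chi_+,\chi_-)$, since that level would then be crossed three times. So its values are either all at least $\chi_-$ or all at most $\chi_+$.

In the first case the interval starts at $-\infty$. Otherwise it starts at a local minimum, and a level slightly above that minimum yields the signs $+,-,+,-$, contrary to (10). Symmetrically, in the second case it extends to $+\infty$. This proves that $\chi$ increases, decreases and increases, the outer phases being possibly absent.

To see when they are present, use the classical expansions [Z, §2.5]. With positive constants $A_j$ and $B_j$,
$$p_1(x)\sim\sum_{j\ge1}(-1)^{j-1}A_j\sin(\pi j\rho)\,x^{j-1}\qquad(x\to0+),$$
$$x^{1+\alpha}p_1(x)\sim\sum_{j\ge1}(-1)^{j-1}B_j\sin(\pi j\alpha\rho)\,x^{-(j-1)\alpha}\qquad(x\to\infty).$$

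The first phase is present exactly when $\rho<1$ and $\chi>1$ near $-\infty$. For $\rho<1$, this means that $p_1$ increases near $0$. By the term $j=2$, or the term $j=3$ when $\rho=\frac12$, this holds exactly when $\frac12<\rho<1$.

The last phase is present exactly when $\alpha\rho<1$ and $x^{1+\alpha}p_1(x)$ decreases to its limit. In the same way, this holds exactly when $\frac12<\alpha\rho<1$.

Finally, the density of $(X^+)^p$ at $e^{pu}$ is $e^{-pu}\ell(u)/|p|$. Its derivative in $u$ has the sign of $\chi(u)-p$. In the two cases listed in the theorem, the sign patterns are $(-,+,-)$ and $(+,-,+)$ respectively. In both, as a function of $e^{pu}$, the density decreases from $+\infty$ at $0$, then increases, then decreases.

In every other case, $\chi-p$ either has constant sign or changes sign once, from $+$ to $-$. The density is then unimodal. ∎
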